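\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\tJ}{\tilde{\mathcal{J}}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
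\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PPi}{\boldsymbol{\Pi}}

\title{Recursive formulae for the full renormalisation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a recursive formula for every element of Hairer's renormalisation group of a regularity structure of decorated trees, and we prove that no other linear map acts on the admissible models of all regularising kernels. The formula has one free parameter for each divergent tree, a counterterm ranging over an explicit sector. The preparation maps of Bruned (2018) correspond to counterterms that are invariant under the structure group. Already for the KPZ equation, the renormalisation maps they produce lie strictly between the Bruned--Hairer--Zambotti group and Hairer's group, and do not form a group.
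\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Regularity structures, introduced by Hairer in \cite{Hai14} and developed in \cite{BHZ19,CH16,BCCH21}, provide a local solution theory for subcritical singular SPDEs such as
\[
\partial_t u-\Delta u=\sum_j F_j(u,\nabla u)\,\xi_j .
\]
The solution is expanded around each point on a family of distributions $\PPi\tau$, indexed by decorated trees which span a space $\CT$. The map $\PPi$ is a model if, after recentring by the structure group $G$, each $\PPi\tau$ scales according to the degree $|\tau|$. The model built from a mollified noise usually diverges as the mollification is removed, and one replaces it by $\PPi M$ for a suitable linear map $M$ on $\CT$. One would like to know which maps $M$ are available.

Three families are in use. The largest is the renormalisation group $\RR$ of \cite[Sec.~8.3]{Hai14}. It is defined by the triangularity of an auxiliary map $\Delta^M$, itself the solution of an implicit system. The smallest is the explicit subgroup $\RR_{\mathrm{BHZ}}$ of \cite{BHZ19}, parametrised by one constant for each divergent tree. The third family $\RR_{ad}$ is due to Bruned \cite{Bru18}. Its elements solve a recursion $M=M^\circ R$, where $M^\circ$ is the multiplicative map that applies $M$ to the branches of a tree, and $R$ is an admissible map, now usually called a preparation map. The essential hypothesis is that $R$ commutes with $G$. The main results of \cite{Bru18} are the inclusions
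\begin{equation}\label{e:incl}
\RR_{\mathrm{BHZ}}\subset\RR_{ad}\subset\RR .
\end{equation}
Preparation maps have since been used for the renormalised equation \cite{BB21a}, for variable coefficients \cite{BB21b,BSS25}, for the parametrisation of renormalised models \cite{BB21c} and for their convergence \cite{BN22,BH23}. All these works start from a map $R$ and produce a model. Elements of $\RR$ outside $\RR_{\mathrm{BHZ}}$ are needed in \cite{HS24}, but we know of no description of $\RR$ itself.

The aim of this paper is to give such a description, by a recursion that reaches all of $\RR$. Write $\tau/\sigma$ for what remains of $\tau$ when a subtree $\sigma$ is extracted at the root. We prove in Theorem~\ref{t:main} that the elements of $\RR$ are exactly the solutions of
\begin{equation}\label{e:intro}
M\tau=M^\circ\tau+\sum_{\sigma}\psi(\sigma)\,M^\circ(\tau/\sigma).
\end{equation}
The sum runs over finitely many divergent trees. Each counterterm $\psi(\sigma)$ is chosen freely in the largest sector of regularity $|\sigma|$ that the rule of the equation allows, and different choices give different maps.

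In Theorem~\ref{t:prep} we deduce that every invertible element of $\RR$ has the form $M=M^\circ R$. Commutation with $G$ has to be replaced by a weaker condition, which is necessary and sufficient: \emph{no conjugate $\Gamma^{-1}R\Gamma$, $\Gamma\in G$, lowers the degree}. Such maps are exactly those of the form
\[
R\tau=\tau+\sum_\sigma\phi(\sigma)\,(\tau/\sigma),
\]
with $\phi(\sigma)$ in the same sector as before. The three families in \eqref{e:incl} can then be read off from $\phi$. Commutation with $G$ means that the counterterms are $G$-invariant, and in the usual examples $\RR_{\mathrm{BHZ}}$ corresponds to constant counterterms. For the KPZ equation we show that both inclusions in \eqref{e:incl} are strict and that $\RR_{ad}$ is not stable under composition. The same example settles a question raised in the arXiv version of \cite[Sec.~3.1]{BB21a}: a preparation map need not be strong.

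These results cannot be extended to a larger class of linear maps. We prove in Theorem~\ref{t:models} that $M$ sends admissible models to admissible models, for all regularising kernels in the sense of \cite[Ass.~5.1]{Hai14}, if and only if $M\in\RR$. Sufficiency is due to \cite{Hai14,HQ18}. Necessity is the informal motivation given for the definition of $\RR$ in \cite[Sec.~7]{Hai15}, and we are not aware of a previous proof. It is false if only convolution kernels are allowed (Remark~\ref{r:conv}), and we do not classify the maps that act on the models of one fixed kernel.

Our starting points are the factorisation $M=M^\circ R$ and the extraction at the root, both from \cite{Bru18}. The structure group acts only on the second factor $\tau/\sigma$ of this extraction. Once the counterterms are allowed to be trees, conjugating a renormalisation by $G$ therefore amounts to letting $G$ act on its counterterms. This turns the implicit triangularity condition into a linear condition on each counterterm separately.

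The paper is organised as follows. In Section~\ref{s:structure} we fix the notation and compute the invariants and the relevant sectors of the structure group. In Section~\ref{s:group} we prove \eqref{e:intro}. Section~\ref{s:prep} makes the link with preparation maps, and Section~\ref{s:models} deals with the action on models. In Section~\ref{s:examples} we work out branched rough paths and the KPZ equation. The appendix constructs the model used for the necessity in Section~\ref{s:models}.

\section{Structure group}\label{s:structure}

In this section we recall the setting of \cite{Bru18}, which is the reduced structure of \cite{BHZ19}. We then describe the action of the structure group on the algebra of all products of trees.

\subsection{Decorated trees and symbolic notation}

Fix a scaling $\s\in\N^{d+1}$ with positive entries. We write $|k|=\sum_i\s_ik_i$ for a multiindex $k$, and $|\s|=\sum_i\s_i$. Fix finitely many kernel types $\ft$, with degrees $|\ft|>0$, and noise types $\fl$, with degrees $|\fl|<0$. A tree is a commutative product
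\begin{equation}\label{e:tree}
\tau=X^n\prod_i\Xi_{\fl_i}\prod_j\CI^{\ft_j}_{k_j}\tau_j ,
\end{equation}
where the \emph{branches} $\tau_j$ are trees. Its degree is additive under products, with $|X^n|=|n|$, $|\Xi_\fl|=|\fl|$ and $|\CI^\ft_k\rho|=|\rho|+|\ft|-|k|$. Each symbol $\Xi$ or $\CI$ is an edge, and the exponents of $X$ form the node decoration $\fn$. We write $\#\tau$ for the number of edges and $\|\tau\|$ for the number of noises. For a linear combination $a$ of trees, $|a|$ is the smallest degree and $\|a\|$ the largest number of noises, with $|0|=\infty$ and $\|0\|=-\infty$. Trees of the form $\CI^\ft_k\rho$ are called \emph{planted}.

The \emph{root type} of \eqref{e:tree} is the multiset formed by the $\fl_i$ and the $(\ft_j,k_j)$. A normal rule assigns to each $\ft$ a non-empty set of root types, stable under removing elements. We denote by $B_\ft$ the set of trees \eqref{e:tree} whose root type is allowed for $\ft$ and such that $\tau_j\in B_{\ft_j}$ for all $j$. Let $B=\bigcup_\ft B_\ft$, and let $\CT_\ft$ and $\CT$ be the spans of $B_\ft$ and $B$. We assume that the rule is subcritical, which we use only in the form that $B$ contains finitely many trees below any given degree. Completeness of the rule is needed only when we refer to $\RR_{\mathrm{BHZ}}$. From now on we omit the type in $\CI_k\rho$; it is understood that $\rho\in\CT_\ft$.

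Let $\CA\supset\CT$ be the polynomial algebra with generators $X_i$, $\Xi_\fl$ and $\CI_k\rho$, for all $k$ and all $\rho\in B_\ft$. A monomial of $\CA$ belongs to $B_\ft$ exactly when its root type is allowed for $\ft$. We denote by $\CA_{\ge\alpha}$ the span of the monomials of degree at least $\alpha$. A linear map is \emph{triangular} if it sends every tree $\tau$ into $\CA_{\ge|\tau|}$.

We write $\sigma\prec\tau$ if $\#\sigma<\#\tau$, or if $\#\sigma=\#\tau$ and $\sum_v|\fn(v)|$ is smaller for $\sigma$ than for $\tau$. This order is well-founded.

Let $\CT_+$ be the polynomial algebra generated by the $X_i$ and by symbols $\CJ_k\rho$ with $\rho\in B_\ft$ and $|\CI_k\rho|>0$. We set $\CJ_k\rho=0$ when $|\CI_k\rho|\le0$. The elements $\tJ_k\rho=\sum_\ell\frac{(-X)^\ell}{\ell!}\CJ_{k+\ell}\rho$ can be used as generators in place of the $\CJ_k\rho$. The multiplicative map $\Delta:\CA\to\CA\otimes\CT_+$ is defined by
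\[
\Delta X_i=X_i\otimes\one+\one\otimes X_i,\quad \Delta\Xi_\fl=\Xi_\fl\otimes\one,\quad
\Delta\CI_k\rho=(\CI_k\otimes\id)\Delta\rho+\sum_\ell\frac{X^\ell}{\ell!}\otimes\CJ_{k+\ell}\rho .
\]
By \cite[Sec.~2]{Bru18} and \cite{BHZ19}, $\CT_+$ is a Hopf algebra with coproduct $\Delta^+$, and $\Delta$ is a coaction. Both maps preserve the degree and the number of edges. The characters of $\CT_+$ form a group $(\CG_+,\circ)$, and the maps $\Gamma_g=(\id\otimes g)\Delta$ satisfy $\Gamma_g\Gamma_h=\Gamma_{g\circ h}$. They form the structure group $G$. Each $\Gamma_g$ is an algebra automorphism of $\CA$ that preserves every $\CT_\ft$, and $\Gamma_g\tau-\tau$ is a combination of trees $\prec\tau$. Since $\CJ_k\rho=\sum_m\frac{X^m}{m!}\tJ_{k+m}\rho$, we have
\begin{equation}\label{e:GammaI}
\Gamma_g\CI_k\rho=\CI_k\Gamma_g\rho+\Gamma_gP_{g,k}\rho,\qquad P_{g,k}\rho=\sum_\ell\frac{X^\ell}{\ell!}\,g(\tJ_{k+\ell}\rho).
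\end{equation}

\subsection{Extraction at the root}

We define a multiplicative map $\Delta_r$ by
\[
\Delta_r X_i=X_i\otimes\one+\one\otimes X_i,\quad \Delta_r\Xi_\fl=\Xi_\fl\otimes\one,\quad
\Delta_r\CI_k\rho=(\CI_k\otimes\id)\Delta_r\rho+\sum_\ell\frac{X^\ell}{\ell!}\otimes\CI_{k+\ell}\rho .
\]
This is the coproduct $\Delta_2$ of \cite{BHZ19,Bru18}, except that noise edges are never cut. The sums are infinite, but each left factor occurs finitely many times. For $\tau\in B$ we can thus define elements $\tau/\sigma\in\CA$ by
\[
\Delta_r\tau=\sum_{\sigma\in B}\sigma\otimes(\tau/\sigma),
\]
and we extend $\tau\mapsto\tau/\sigma$ linearly.

Unfolding the recursion shows that $\Delta_r\tau$ is a sum over \emph{cuts}, with positive coefficients. A cut consists of a subtree $S$ containing the root and all the noises attached to its nodes, a decoration $\fn_S\le\fn$ of the nodes of $S$, and a shift $\ell_e\in\N^{d+1}$ for each edge $e$ leaving $S$. Its left factor is $S$ decorated by $\fn_S$, with each $\ell_e$ added at the foot of $e$. Its right factor is
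\[
X^{\sum_{v\in S}(\fn-\fn_S)(v)}\prod_e\CI_{k_e+\ell_e}\tau_e ,
\]
where $\tau_e$ is the tree above $e$. In particular $\tau/\tau=\one$, and $\tau/\sigma=0$ unless $\sigma=\tau$ or $\sigma\prec\tau$. The monomials of $\tau/\sigma$ have degree $|\tau|-|\sigma|$ and $\|\tau\|-\|\sigma\|$ noises, and their branches have fewer edges than $\tau$.

The next lemma is a form of the coassociativity used in \cite[Sec.~4]{Bru18}.

\begin{lemma}\label{l:commute}
For all $g\in\CG_+$ and $\sigma,\tau\in B$, one has $(\Gamma_g\tau)/\sigma=\Gamma_g(\tau/\sigma)$.
\end{lemma}

\begin{proof}
The claim reads $\Delta_r\Gamma_g=(\id\otimes\Gamma_g)\Delta_r$. Both sides are multiplicative, and they agree on $X_i$ and $\Xi_\fl$. If they agree on $\rho$, then
\begin{align*}
\Delta_r\Gamma_g\CI_k\rho&=(\CI_k\otimes\id)\Delta_r\Gamma_g\rho+\sum_\ell\frac{X^\ell}{\ell!}\otimes\Big(\CI_{k+\ell}\Gamma_g\rho+\sum_m\frac{X^m}{m!}g(\CJ_{k+\ell+m}\rho)\Big)\\
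&=(\CI_k\otimes\Gamma_g)\Delta_r\rho+\sum_\ell\frac{X^\ell}{\ell!}\otimes\Gamma_g\CI_{k+\ell}\rho=(\id\otimes\Gamma_g)\Delta_r\CI_k\rho.\qedhere
\end{align*}
\end{proof}

\subsection{Invariants and sectors}

Let $\CA^G$ be the algebra of $G$-invariant elements of $\CA$, and set
\[
\CF_\alpha=\{a\in\CA:\ \Gamma a\in\CA_{\ge\alpha}\text{ for all }\Gamma\in G\}.
\]
Thus $\CF_\alpha\cap\CT$ is the largest sector of regularity at least $\alpha$. Let $\CN\subset\CA$ be the subalgebra generated by the generators of degree $\le0$. Let $p:\CA\to\CN$ be the morphism that fixes these generators and kills those of positive degree. The following proposition gives explicit bases of $\CF_\alpha$ and $\CA^G$. It is close in spirit to the fundamental theorem of Hopf modules \cite{Swe69}.

\begin{proposition}\label{p:sectors}
The map $\Phi=(p\otimes\id)\Delta$ is an algebra isomorphism from $\CA$ to $\CN\otimes\CT_+$, and
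\[
\CF_\alpha=\Phi^{-1}(\CN_{\ge\alpha}\otimes\CT_+),\qquad \CA^G=\Phi^{-1}(\CN\otimes\one).
\]
In particular $\CF_\alpha=0$ for $\alpha>0$.
\end{proposition}

\begin{proof}
Identify $\CN\otimes\CT_+$ with $\CA$ by sending each generator $\CJ_k\rho$ to $\CI_k\rho$. Then $\Phi$ fixes $X_i$ and $\Xi_\fl$. Moreover
\[
\Phi\CI_k\rho=(p\,\CI_k\otimes\id)\Delta\rho+\one\otimes\CJ_k\rho
\]
is the sum of $\CI_k\rho$ and a polynomial in the $X_i$ and in generators $\CI_{k'}\rho'$ with $\rho'\prec\rho$. Hence $\Phi$ can be inverted on the generators by induction.

The map $\Phi$ preserves the degree, and
\[
p\,\Gamma_g=(\id\otimes g)\Phi,\qquad \Phi\Gamma_g=\big(\id\otimes(\id\otimes g)\Delta^+\big)\Phi .
\]
Since characters separate the elements of $\CT_+$, the first identity gives $\Phi\CF_\alpha\subset\CN_{\ge\alpha}\otimes\CT_+$ and $\Phi\CA^G\subset\CN\otimes\one$. The second gives the reverse inclusions, because $\CT_+$ has no negative degrees. Finally, $\CN$ has no positive degrees.
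\end{proof}

We also need the usual recentring. For every character $\chi$ of $\CA$, there is a unique $f=f(\chi)\in\CG_+$ such that $\chi\Gamma_f$ vanishes on the generators of positive degree. Indeed, by \eqref{e:GammaI} this condition reads
\begin{equation}\label{e:recentre}
f(X_i)=-\chi(X_i),\qquad f(\tJ_k\rho)=-\chi(\CI_k\Gamma_f\rho)\quad\text{if }|\CI_k\rho|>0,
\end{equation}
which defines $f$ by induction on $\#\rho$. Uniqueness gives $f(\chi\Gamma_h)=h^{-1}\circ f(\chi)$. In particular, every element of $\CG_+$ is of the form $f(\chi)$.

\section{The renormalisation group}\label{s:group}

We first rewrite the definition of $\RR$ in terms of characters, and then we solve it.

\subsection{Compatible maps}

\begin{definition}
A linear map $M:\CT\to\CT$ is \emph{compatible} if it preserves every $\CT_\ft$, fixes $\one$, commutes with multiplication by the $X_i$, and satisfies $M\CI_k\rho=\CI_kM\rho$ whenever $\CI_k\rho\in B$. We then denote by $M^\circ$ the algebra endomorphism of $\CA$ given by
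\[
M^\circ X_i=X_i,\qquad M^\circ\Xi_\fl=\Xi_\fl,\qquad M^\circ\CI_k\rho=\CI_kM\rho .
\]
\end{definition}

We do not ask that $M$ be invertible, fix the noises or lower their number. The map $M^\circ$ preserves root types, hence every $\CT_\ft$.

Let $\CM_+$ be the product of $\CT_+$. For a compatible map $M$, there are a unique linear map $\Delta^M:\CT\to\CT\otimes\CT_+$ and a unique algebra endomorphism $\hat M$ of $\CT_+$ fixing the $X_i$ such that
\[
(\id\otimes\CM_+)(\Delta\otimes\id)\Delta^M=(M\otimes\hat M)\Delta,\qquad
\hat M\tJ_k\rho=\CM_+(\tJ_k\otimes\id)\Delta^M\rho\quad\text{if }|\CI_k\rho|>0 .
\]
This follows by induction on the number of edges, since $(\id\otimes\CM_+)(\Delta\otimes\id)$ is invertible; see \cite[Prop.~8.36]{Hai14} and \cite[Sec.~3.2]{Bru18}. As in \cite{Bru18} and \cite[App.~B]{HQ18}, we define $\RR$ as the set of compatible maps such that
\[
\Delta^M\tau\in\CA_{\ge|\tau|}\otimes\CT_+\qquad\text{for all }\tau\in B .
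\]
Strictly speaking, the renormalisation group consists of the bijective elements of $\RR$.

For $g\in\CG_+$, set $g^M=g\hat M$ and $M_g=(\id\otimes g)\Delta^M$. The relations above become
\begin{equation}\label{e:Mg}
M_g=\Gamma_g^{-1}M\Gamma_{g^M},\qquad g^M(X_i)=g(X_i),\qquad g^M(\tJ_k\rho)=g(\tJ_kM_g\rho)\quad\text{if }|\CI_k\rho|>0,
\end{equation}
and \emph{$M\in\RR$ if and only if every $M_g$ is triangular}. Note that $M_g=M$ when $g$ is the counit, and that $g^{\id}=g$.

We also set $M^\circ_g=\Gamma_g^{-1}M^\circ\Gamma_{g^M}$. This is an algebra endomorphism of $\CA$ fixing $X_i$ and $\Xi_\fl$. The next formula appears in \cite[Sec.~3.2]{Bru18} for $M\in\RR_{ad}$. It holds in general.

\begin{lemma}\label{l:Mcirc}
For every compatible map $M$ and every tree $\rho\in B_\ft$,
\[
M^\circ_g\CI_k\rho=\CI_kM_g\rho-\sum_{|\ell|\ge|\CI_k\rho|}\frac{X^\ell}{\ell!}\,g(\tJ_{k+\ell}M_g\rho).
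\]
In particular, $M^\circ_g$ does not lower the degree of a monomial if $M_g$ does not lower the degree of its branches.
\end{lemma}

\begin{proof}
Let $h=g^M$. On polynomials, $\Gamma_h=\Gamma_g$ and $M^\circ=\id$. Using \eqref{e:GammaI} twice, we get
\[
M^\circ\Gamma_h\CI_k\rho=\CI_k\Gamma_gM_g\rho+\Gamma_gP_{h,k}\rho=\Gamma_g\big(\CI_kM_g\rho-P_{g,k}M_g\rho+P_{h,k}\rho\big).
\]
By \eqref{e:Mg}, $P_{h,k}\rho$ consists of the terms of $P_{g,k}M_g\rho$ with $|\ell|<|\CI_k\rho|$.
\end{proof}

\subsection{A recursive formulation}

Let $B_-$ be the finite set of trees $\sigma\in B$ with $|\sigma|\le0$ that have no decoration at the root, are not planted and differ from $\one$.

For $\sigma\in B_-$, let $\CC_\sigma$ be the span of the monomials $\varrho\in\CA$ that can take the place of $\sigma$ without breaking the rule. This means that $\varrho\pi\in B_\ft$ whenever $\tau\in B_\ft$ and $\pi$ is a monomial of $\tau/\sigma$. The condition depends only on the root type of $\varrho$, and taking $\tau=\sigma$ shows that $\CC_\sigma\subset\CT$. The spaces of counterterms are
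\[
\CV_\sigma=\CF_{|\sigma|}\cap\CC_\sigma,\qquad \CV=\prod_{\sigma\in B_-}\CV_\sigma .
\]

\begin{theorem}\label{t:main}
For every $\psi\in\CV$ there is a unique compatible map $M$ such that
\begin{equation}\label{e:rec}
M\tau=M^\circ\tau+\sum_{\sigma\in B_-}\psi(\sigma)\,M^\circ(\tau/\sigma),\qquad\tau\in B .
\end{equation}
The map $\psi\mapsto M$ is a bijection from $\CV$ onto $\RR$.
\end{theorem}

We prepare the proof by studying the sum in \eqref{e:rec}. A \emph{correction} is a linear map $L:\CT\to\CT$ that preserves every $\CT_\ft$, commutes with multiplication by the $X_i$, and vanishes on $\one$ and on planted trees. For a compatible map $N$ and a map $\psi:B_-\to\CA$, we set
\[
L_{\psi,N}\tau=\sum_{\sigma\in B_-}\psi(\sigma)\,N^\circ(\tau/\sigma).
\]

\begin{lemma}\label{l:L}
Let $L=L_{\psi,N}$.
\begin{enumerate}
\item The map $L$ commutes with the $X_i$ and vanishes on $\one$ and on planted trees. For given $N$, it determines $\psi$.
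\item For all $g\in\CG_+$ and $\tau\in B$,
\begin{equation}\label{e:conj}
\Gamma_g^{-1}L\Gamma_{g^N}\tau=\sum_{\sigma}\big(\Gamma_g^{-1}\psi(\sigma)\big)\,N^\circ_g(\tau/\sigma).
\end{equation}
\item The map $L$ is a correction if and only if $\psi(\sigma)\in\CC_\sigma$ for all $\sigma\in B_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma\in B_-$. Its root is undecorated, so $(X_i\tau)/\sigma=X_i(\tau/\sigma)$. If $\tau$ is $\one$ or planted, the left factors of $\Delta_r\tau$ are planted or polynomial, so $\tau/\sigma=0$. Also $L\sigma-\psi(\sigma)$ involves only the $\psi(\sigma')$ with $\sigma'\prec\sigma$. This proves the first point. The second follows from Lemma~\ref{l:commute} and the multiplicativity of $\Gamma_g^{-1}$.

In the third point, the condition is sufficient because $N^\circ$ preserves root types. For the converse, fix $\ft$. Call a cut of a tree $\tau\in B_\ft$ \emph{bad} if its left factor $\sigma$ lies in $B_-$ and its right factor $\pi$ satisfies $\psi(\sigma)\pi\notin\CT_\ft$. This depends only on $\sigma$ and on the root type of $\pi$. We must show that there is no bad cut when $L$ is a correction.

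Suppose that there is one. Choose it with $\#\tau$ minimal and, subject to this, with $\sigma$ minimal for $\prec$. A bad cut remains bad, with the same left factor, when a tree above a cut edge is replaced by a monomial in $X$. So, in every bad cut of a tree with $\#\tau$ edges, the trees above the cut edges are monomials in $X$. The right factor of such a cut is fixed by $N^\circ$.

Let $S$ be the subtree of the chosen cut, $e_1,\dots,e_q$ its cut edges and $\ell_1,\dots,\ell_q$ their shifts. By changing the node decorations of $\tau$, we may assume that $\fn_S=\fn$ on $S$ and that the tree above $e_i$ is $X^{m_i}$. We take the $m_i$ distinct, and different from all node decorations in $S$ and in the values of $\psi$. The right factor of the chosen cut is then $\pi=\prod_i\CI_{k_{e_i}+\ell_i}X^{m_i}$.

Project $L\tau$ onto the span of the monomials that are divisible by $\pi$ and do not belong to $B_\ft$. Only bad cuts can contribute. By the choice of the $m_i$, a bad cut contributes only if it cuts every $e_i$ with shift $\ell_i$. Its subtree is then contained in $S$, so either it is the chosen cut or its left factor is $\prec\sigma$. The second case is excluded by minimality. The projection of $L\tau$ is therefore a positive multiple of that of $\psi(\sigma)\pi$, which is non-zero. This contradicts $L\tau\in\CT_\ft$.
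\end{proof}

\begin{proposition}\label{p:key}
Let $N\in\RR$ and let $L$ be a correction. The maps $\Gamma_g^{-1}L\Gamma_{g^N}$, $g\in\CG_+$, are all triangular if and only if $L=L_{\psi,N}$ for some $\psi\in\CV$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:Mcirc}, every $N^\circ_g$ is triangular. If $\psi\in\CV$, each term on the right of \eqref{e:conj} thus has degree at least $|\sigma|+(|\tau|-|\sigma|)=|\tau|$.

Conversely, assume triangularity. We define $\psi(\tau)$ for all $\tau\in B$, by induction on $\prec$, as
\begin{equation}\label{e:defpsi}
\psi(\tau)=L\tau-\sum_{\sigma\prec\tau}\psi(\sigma)\,N^\circ(\tau/\sigma).
\end{equation}
We prove at the same time that $\psi(\tau)\in\CF_{|\tau|}$ and that $\psi(\tau)=0$ unless $\tau\in B_-$. By the induction hypothesis, the sum in \eqref{e:defpsi} is finite.

The identity $L\rho=\sum_\sigma\psi(\sigma)N^\circ(\rho/\sigma)$ holds for $\rho=\tau$ and for all $\rho\prec\tau$, hence for $\rho=\Gamma_{g^N}\tau$. The computation leading to \eqref{e:conj} then gives
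\[
\Gamma_g^{-1}\psi(\tau)=\Gamma_g^{-1}L\Gamma_{g^N}\tau-\sum_{\sigma\prec\tau}\big(\Gamma_g^{-1}\psi(\sigma)\big)\,N^\circ_g(\tau/\sigma)\in\CA_{\ge|\tau|}.
\]
Since $g$ is arbitrary, $\psi(\tau)\in\CF_{|\tau|}$. If $|\tau|>0$, Proposition~\ref{p:sectors} forces $\psi(\tau)=0$. If $\tau$ is $\one$ or planted, all the terms on the right of \eqref{e:defpsi} vanish. If $\tau=X_i\rho$, the right-hand side equals
\[
X_i\Big(L\rho-\sum_\sigma\psi(\sigma)N^\circ(\rho/\sigma)\Big)=0 .
\]
This closes the induction. Thus $L=L_{\psi,N}$, and $\psi(\sigma)\in\CC_\sigma$ by Lemma~\ref{l:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\psi\in\CV$. The right-hand side of \eqref{e:rec} involves $M$ only on trees with fewer edges than $\tau$, so it defines $M$ uniquely by induction. The same induction shows that $M\tau\in\CT_\ft$ for $\tau\in B_\ft$, because $\psi(\sigma)\in\CC_\sigma$. The other properties of a compatible map follow as in the first point of Lemma~\ref{l:L}. By \eqref{e:conj},
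\[
M_g\tau=M^\circ_g\tau+\sum_{\sigma\in B_-}\big(\Gamma_g^{-1}\psi(\sigma)\big)\,M^\circ_g(\tau/\sigma).
\]
Suppose that $M_g$ does not lower the degree of the trees with fewer edges than $\tau$. Then Lemma~\ref{l:Mcirc} applies to $\tau$ and to the monomials of $\tau/\sigma$, and gives $M_g\tau\in\CA_{\ge|\tau|}$. Hence $M\in\RR$.

Conversely, let $M\in\RR$. The map $L=M-M^\circ$ is a correction, and $\Gamma_g^{-1}L\Gamma_{g^M}=M_g-M^\circ_g$ is triangular by Lemma~\ref{l:Mcirc}. Proposition~\ref{p:key} with $N=M$ gives $\psi\in\CV$ satisfying \eqref{e:rec}, and $\psi$ is unique by Lemma~\ref{l:L}.
\end{proof}

\section{Link with preparation maps}\label{s:prep}

A map $R$ is admissible in the sense of \cite[Sec.~3.1]{Bru18} if $R-\id$ is a correction that vanishes on the noises, $R$ commutes with $G$, and
\begin{equation}\label{e:adm}
|R\tau-\tau|>|\tau|,\qquad\|R\tau-\tau\|<\|\tau\|,\qquad\tau\in B .
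\end{equation}
The stability of the spaces $\CT_\ft$ is implicit there, since it is needed for the recursion to make sense. The set $\RR_{ad}$ consists of the solutions of $M=M^\circ R$ with $R$ admissible.

\begin{definition}
A \emph{weak preparation map} is a map $R$ such that $R-\id$ is a correction and $\Gamma^{-1}R\Gamma$ is triangular for every $\Gamma\in G$.
\end{definition}

\begin{theorem}\label{t:prep}
\begin{enumerate}
\item The weak preparation maps are in bijection with $\CV$, through
\[
R_\phi\tau=\tau+\sum_{\sigma\in B_-}\phi(\sigma)\,(\tau/\sigma),\qquad\phi\in\CV .
\]
\item For $\phi\in\CV$, there is at most one compatible map with $M=M^\circ R_\phi$, and it belongs to $\RR$. It exists and is bijective if $\|\phi(\sigma)\|<\|\sigma\|$ for all $\sigma$.
\item Every bijective $M\in\RR$ satisfies $M=M^\circ R$ for a unique weak preparation map $R$.
\item The map $R_\phi$ commutes with $G$ if and only if $\phi$ takes its values in $\CA^G$. It is admissible if and only if, in addition, $\phi$ vanishes on the noises and satisfies $|\phi(\sigma)|>|\sigma|$ and $\|\phi(\sigma)\|<\|\sigma\|$ for all $\sigma$.
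\end{enumerate}
\end{theorem}

The third point relies on the following lemma.

\begin{lemma}\label{l:inverse}
Let $M\in\RR$ be bijective. Then $M^{-1}$ is compatible, the maps $M_g$ and $M^\circ_g$ have triangular inverses, and $g\mapsto g^M$ is onto $\CG_+$.
\end{lemma}

\begin{proof}
Let $W$ be a graded space with finitely many basis vectors below each degree. A triangular bijection of $W$ induces surjections, hence bijections, of the finite-dimensional spaces $W/W_{\ge\alpha}$. Its inverse is therefore triangular, and preserves every graded subspace that the map preserves.

We apply this remark to $M$ and $M_g$ on $\CT$. It shows that $M^{-1}$ is compatible, so that $M^\circ$ is an automorphism with inverse $(M^{-1})^\circ$. It also shows that $M_g^{-1}$ is triangular and preserves each $\CT_\ft$. By Lemma~\ref{l:Mcirc}, $M^\circ_g$ then restricts to a triangular bijection of each space $\R[X]\oplus\CI_k\CT_\ft$. Its inverse is thus triangular on the generators of $\CA$, hence on $\CA$.

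Let $\chi$ be a character of $\CA$ and $g=f(\chi)$. We have $\chi M^\circ\Gamma_{g^M}=\chi\Gamma_gM^\circ_g$. The map $M^\circ_g$ sends a generator of positive degree to a combination of monomials of positive degree. Each of them contains a generator of positive degree, so it is killed by $\chi\Gamma_g$. Therefore $f(\chi M^\circ)=f(\chi)^M$. Since $\chi\mapsto\chi M^\circ$ is bijective and $f$ is onto, $g\mapsto g^M$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prep}]
1. This is Lemma~\ref{l:L} and Proposition~\ref{p:key} with $N=\id$.

2. Let $M=M^\circ R$ with $R=R_\phi$. We argue by induction on the trees that appear in the image of $M$. The coefficient of a tree $\rho$ in $M\tau=M^\circ R\tau$ is determined by $R$ and by the coefficients of the branches of $\rho$ in the elements $M\tau'$, $\tau'\in B$. Uniqueness follows by induction on $\#\rho$.

Next, let $h=g^M$, so that $M_g=M^\circ_g\,\Gamma_h^{-1}R\Gamma_h$. We show by induction on $\#\rho$ that $\rho$ can appear in $M_g\tau$ only if $|\rho|\ge|\tau|$. Such a $\rho$ appears in $M^\circ_g\pi$ for a tree $\pi$ with $|\pi|\ge|\tau|$. By Lemma~\ref{l:Mcirc}, $\rho$ is obtained from $\pi$ by replacing each factor $\CI_k\pi'$ either by some $X^\ell$ with $|\ell|\ge|\CI_k\pi'|$, or by some $\CI_k\rho'$ with $\rho'$ appearing in $M_g\pi'$. In the second case $\#\rho'<\#\rho$, so $|\rho'|\ge|\pi'|$. Hence $|\rho|\ge|\pi|\ge|\tau|$, and $M\in\RR$.

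If $\phi$ lowers the number of noises, so does $R-\id$. The formula $M\tau=M^\circ\tau+M^\circ(R\tau-\tau)$ then defines a compatible map, by lexicographic induction on $(\|\tau\|,\#\tau)$. The same induction gives $\|M\tau-\tau\|<\|\tau\|$, so $M-\id$ is locally nilpotent and $M$ is bijective.

3. By Lemma~\ref{l:inverse}, the only candidate is $R=(M^\circ)^{-1}M$, and $R-\id$ is a correction. Every $h\in\CG_+$ can be written as $g^M$, and then $\Gamma_h^{-1}R\Gamma_h=(M^\circ_g)^{-1}M_g$ is triangular.

4. With $N=\id$, the identity \eqref{e:conj} reads $\Gamma^{-1}R_\phi\Gamma=R_{\Gamma^{-1}\phi}$. Since $R_\phi$ determines $\phi$, the first claim follows. For the second, note that $R_\phi\Xi_\fl=\Xi_\fl+\phi(\Xi_\fl)$. The inequalities on $\phi$ imply \eqref{e:adm}, because the degree and the number of noises are additive under $\Delta_r$. Conversely, they follow from \eqref{e:adm} by induction on $\prec$, using
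\[
\phi(\sigma)=R_\phi\sigma-\sigma-\sum_{\sigma'\prec\sigma}\phi(\sigma')\,(\sigma/\sigma').\qedhere
\]
\end{proof}

\begin{remark}\label{r:BHZ}
By \cite[Cor.~4.5]{Bru18}, the elements of $\RR_{\mathrm{BHZ}}$ are the solutions of $M=M^\circ R$ with $R=(\ell\otimes\id)\Delta^-_r$. Here $\ell$ assigns constants to the trees of $B_-$ of negative degree other than the noises. We extend it by zero to all other trees. The map $\Delta^-_r$ is allowed to cut noise edges. Grouping the cuts that differ only by such edges gives $R=R_\phi$ with
\[
\phi(\sigma)=\sum_{S}\ell(\sigma\setminus S)\prod_{e\in S}\Xi_{\fl(e)},
\]
where $S$ runs over the sets of noise edges of $\sigma$. These counterterms are polynomials in the noises. In the usual examples, deleting a noise from a tree of $B_-$ leaves no negative degree, and $\phi(\sigma)=\ell(\sigma)\one$ is a constant.
\end{remark}

\section{Renormalised models}\label{s:models}

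We now show that the maps of Theorem~\ref{t:main} are the only ones that act on models. Let $\|x\|_\s=\sum_i|x_i|^{1/\s_i}$, and fix an integer $r\ge1$ such that $r>-|\tau|$ for all $\tau\in B$. A test function is a smooth function $\varphi$ supported in the unit ball, with $\|\varphi\|_{C^r}\le1$. We write $\varphi^\mu_x(y)=\mu^{-|\s|}\varphi(\mu^{-\s}(y-x))$.

A \emph{kernel assignment} gives for each $\ft$ a kernel $K=\sum_{n\ge0}K_n$ satisfying \cite[Ass.~5.1]{Hai14}. That is, $K_n(x,y)$ is smooth and supported in $\|x-y\|_\s\le2^{-n}$, and for all $k,\ell$, uniformly in $n$, $x$ and $y$,
\begin{equation}\label{e:kernel}
|D_1^kD_2^\ell K_n(x,y)|\lesssim2^{n(|\s|-|\ft|+|k|+|\ell|)},\qquad\Big|\int(x-y)^\ell D_2^kK_n(x,y)\,dx\Big|\lesssim2^{-n|\ft|}.
\end{equation}
As in \cite{BHZ19,Bru18}, we keep the trees $\CI_kX^m$ and do not ask that the kernels annihilate polynomials.

\begin{definition}
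An \emph{admissible model} is a linear map $\PPi:\CT\to\mathcal D'(\R^{d+1})$ with the following properties. First,
\begin{equation}\label{e:alg}
\PPi\one=1,\qquad\PPi(X^k\tau)=x^k\,\PPi\tau,\qquad\PPi\CI_k\rho=\sum_nD^kK_n\PPi\rho\quad\text{if }\CI_k\rho\in B .
\end{equation}
Second, the recursion
\begin{equation}\label{e:fx}
\Pi_x=\PPi\Gamma_{f_x},\qquad f_x(X_i)=-x_i,\qquad f_x(\tJ_k\rho)=-\sum_n(D^kK_n\Pi_x\rho)(x)\quad\text{if }|\CI_k\rho|>0
\end{equation}
defines a locally bounded map $x\mapsto f_x\in\CG_+$. Third, with $\gamma_{xy}=f_x^{-1}\circ f_y$, the bounds
\begin{equation}\label{e:bounds}
|(\Pi_x\tau)(\varphi^\mu_x)|\lesssim\mu^{|\tau|},\qquad|\gamma_{xy}(\sigma)|\lesssim\|x-y\|_\s^{|\sigma|}
\end{equation}
hold for each $\tau\in B$ and each homogeneous $\sigma\in\CT_+$. They are uniform over test functions and $\mu\in(0,1]$, and locally uniform in $x,y$.
\end{definition}

The second bound in \eqref{e:bounds} implies the usual one on $\Gamma_{xy}=\Gamma_{\gamma_{xy}}$.

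\begin{theorem}\label{t:models}
Let $M:\CT\to\CT$ be a linear map preserving every $\CT_\ft$. The following are equivalent.
\begin{enumerate}
\item For every kernel assignment and every admissible model $\PPi$, the map $\PPi M$ is an admissible model.
\item $M\in\RR$, that is, $M$ is given by \eqref{e:rec} for some $\psi\in\CV$.
\end{enumerate}
\end{theorem}

The hypothesis on the $\CT_\ft$ is void when there is only one kernel type. The proof uses two facts. The first identifies the recentring of $\PPi M$.

\begin{lemma}\label{l:recentred}
Let $\PPi$ be an admissible model, $M$ a compatible map and $\tau\in B$. Suppose that no $M_g$ lowers the degree of a tree $\rho$ with $\#\rho<\#\tau$. Then the recursion \eqref{e:fx} for $\PPi M$ produces the values $f_x^M(\tJ_k\rho)$ for these trees $\rho$, and the recentred distribution attached to $\tau$ is $\Pi_xM_{f_x}\tau$.
\end{lemma}

\begin{proof}
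We proceed by induction on the number of edges. If the characters agree on the generators that occur in $\Delta\rho$, the recentred distribution attached to $\rho$ is $\PPi M\Gamma_{f^M_x}\rho=\Pi_xM_{f_x}\rho$. Let $\#\rho<\#\tau$ and $|\CI_k\rho|>0$. Every tree $\rho'$ appearing in $M_{f_x}\rho$ has $|\CI_k\rho'|>0$. So \eqref{e:fx} and \eqref{e:Mg} give
\[
-\sum_n(D^kK_n\Pi_xM_{f_x}\rho)(x)=f_x(\tJ_kM_{f_x}\rho)=f^M_x(\tJ_k\rho).\qedhere
\]
\end{proof}

The second fact says that models detect every term of too low a degree. It is proved in the appendix.

\begin{proposition}\label{p:test}
Let $\alpha\in\R$ and let $u\in\CT\otimes\CT_+$ with $u\notin\CA_{\ge\alpha}\otimes\CT_+$. There exist a kernel assignment, an admissible model, a bounded sequence of points $x_j$, scales $\lambda_j\in(0,1]$ and test functions $\varphi_j$ such that
\[
\lambda_j^{-\alpha}\,\big|\big((\Pi_{x_j}\otimes f_{x_j})u\big)\big((\varphi_j)^{\lambda_j}_{x_j}\big)\big|\longrightarrow\infty .
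\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:models}]
Assume the first property. By \eqref{e:alg}, every admissible model vanishes on the elements
\[
M\one-\one,\qquad M(X^k\tau)-X^kM\tau,\qquad M\CI_k\rho-\CI_kM\rho .
\]
Lemmas~\ref{l:smooth} and~\ref{l:sep} show that these elements are zero, so $M$ is compatible. If $M\notin\RR$, choose $\tau$ with $\#\tau$ minimal such that $\Delta^M\tau\notin\CA_{\ge|\tau|}\otimes\CT_+$. Apply Proposition~\ref{p:test} with $u=\Delta^M\tau$ and $\alpha=|\tau|$. By Lemma~\ref{l:recentred}, the distribution $(\Pi_x\otimes f_x)u=\Pi_xM_{f_x}\tau$ is the recentring of $\PPi M$ on $\tau$. Thus $\PPi M$ violates the first bound in \eqref{e:bounds}, a contradiction.

The converse is essentially \cite[Thm~8.44]{Hai14} combined with \cite[Thm~B.1]{HQ18}. We give a short proof in our setting. Let $M\in\RR$. The map $\PPi M$ satisfies \eqref{e:alg}. By Lemma~\ref{l:recentred}, its characters are the $f^M_x$ and its recentred maps are the $\Pi_xM_{f_x}$. The first bound in \eqref{e:bounds} follows, since $M_{f_x}$ is triangular with locally bounded coefficients.

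Let $\gamma'_{xy}=(f^M_x)^{-1}\circ f^M_y$, so that $\gamma'_{xy}(X_i)=x_i-y_i$ and
\[
M^\circ_{f_x}\Gamma_{\gamma'_{xy}}=\Gamma_{\gamma_{xy}}M^\circ_{f_y}.
\]
Apply this identity to a tree $\CI_k\rho$ of degree $\nu>0$ and take the coefficient of $\one$. On the right we get $O(\|x-y\|_\s^\nu)$, because $M^\circ_{f_y}$ is triangular. On the left we get $\gamma'_{xy}(\CJ_k\rho)$, plus contributions from the trees $\rho'$ in $\Gamma_{\gamma'_{xy}}\rho$ with $|\CI_k\rho'|\le0$. By induction on $\#\rho$, these contributions are $O(\|x-y\|_\s^{|\rho|-|\rho'|})$, and $|\rho|-|\rho'|\ge\nu$. This proves the second bound.
\end{proof}

\begin{remark}\label{r:conv}
Theorem~\ref{t:models} fails if only convolution kernels are allowed. Consider the structure of the generalised KPZ equation, with $\CI_1$ standing for one space derivative. The element $a=\CI_1\CI\Xi-\CI\CI_1\Xi$ is non-zero, but $\PPi a=0$ for every admissible model with a convolution kernel. Pick a non-planted tree $\tau_0$ with undecorated root and $|\tau_0|>|a|$. Let $M$ be the compatible map that sends $\tau_0$ to $\tau_0+a$ and fixes the other non-planted trees with undecorated root. Then $\PPi M=\PPi$ for all these models. However $M$ is not triangular, so $M\notin\RR$.
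\end{remark}

\section{Examples}\label{s:examples}

We look at two structures. In the first one the admissible maps give nothing beyond $\RR_{\mathrm{BHZ}}$, and in the second one they do.

\subsection{Branched rough paths}

Take $d=0$, $\s=1$, one kernel type of degree $1$ and one noise with $|\Xi|=H-1$, where $0<H<1$. The rule allows any number of edges $\CI_0$ and at most one noise at each node. The set $B_-$ consists of the undecorated trees with at most $1/H$ nodes and a noise at every node. Such a tree can only be extracted without shifts, so $\CC_\sigma=\CT$.

Let $\CT^0$ be the span of the trees with no noise at the root. It is stable under $G$ and has no negative degrees, and $\CT=\CT^0\oplus\Xi\CT^0$. For $a_0,a_1\in\CT^0$ and $\alpha\le0$, the element $a_0+\Xi a_1$ lies in $\CF_\alpha$ if and only if $a_1\in\CF_{\alpha-|\Xi|}$. By Proposition~\ref{p:sectors}, this forces $a_1=0$ when $\alpha>|\Xi|$. Theorem~\ref{t:main} therefore gives a bijection
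\[
\RR\simeq\CT\times(\CT^0)^{B_-\setminus\{\Xi\}} .
\]
On the other hand $p(\CT)$ is spanned by $\one$ and $\Xi$, hence so is $\CA^G\cap\CT$. By Theorem~\ref{t:prep}, the counterterms of an admissible map are constants, and $\RR_{ad}=\RR_{\mathrm{BHZ}}$. This agrees with the discussion of rough paths in \cite{BB21a}.

\subsection{The KPZ equation}

For the equation $\partial_tu=\partial_x^2u+(\partial_xu)^2+\xi$, we take $\s=(2,1)$, one kernel type of degree $2$, and $|\Xi|=-\frac32-\kappa$ with $\kappa>0$ small. We write $\CI_1=\CI_{(0,1)}$. The allowed root types are $()$, $(\Xi)$, $(\CI_1)$ and $(\CI_1,\CI_1)$.

\begin{proposition}
For the KPZ equation, $\RR_{\mathrm{BHZ}}\subsetneq\RR_{ad}\subsetneq\RR$, and $\RR_{ad}$ is not stable under composition.
\end{proposition}

\begin{proof}
Consider the trees
\[
a=\CI_1\Xi,\qquad b=\CI_1(a^2),\qquad w=\CI_1a,
\]
of degrees $-\frac12-\kappa$, $-2\kappa$ and $\frac12-\kappa$. The trees $a$ and $b$ are $G$-invariant, whereas $\Gamma_gw=w+g(\CJ_1a)\one$. The trees $a^2$ and $ab$ belong to $B_-$. The rule allows no further edge at any of their nodes, so $\CC_{a^2}=\CC_{ab}=\CT$.

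Let $\phi_1(ab)=b$ and $\phi_2(a^2)=a$, all other values being zero. By Theorem~\ref{t:prep}, the maps $R_i=R_{\phi_i}$ are admissible. Let $M_i\in\RR_{ad}$ be the associated maps. Since $a$ is not a polynomial in $\Xi$, Remark~\ref{r:BHZ} and the uniqueness of $R$ show that $M_2\notin\RR_{\mathrm{BHZ}}$.

The map $M=M_1M_2$ is bijective, and it belongs to $\RR$ by Theorem~\ref{t:models}. As $M^\circ=M_1^\circ M_2^\circ$, its weak preparation map is $R=(M_2^\circ)^{-1}R_1M_2$. We have
\[
M_2^\circ a=a,\qquad M_2^\circ w=w,\qquad M_2^\circ b=\CI_1(a^2+a)=b+w .
\]
Moreover $R_2(ab)=ab$, $R_1(ab)=ab+b$ and $R_1(aw)=aw$. Therefore $M_2(ab)=ab+aw$, and
\[
R(ab)=(M_2^\circ)^{-1}(ab+aw+b)=ab+b-w .
\]
The tree $ab$ is invariant and its image is not. Hence $R$ does not commute with $G$, and $M_1M_2\notin\RR_{ad}$.
\end{proof}

\begin{remark}
In \cite{BB21a}, a preparation map is called strong if its adjoint satisfies $R^*(\sigma\star\tau)=\sigma\star R^*\tau$ for all trees, where $\star$ is dual to the extraction at the root. The map $R_2$ is not strong. Indeed, $R_2\tau-\tau$ is always divisible by $a$, so $R_2^*\one=\one$. Taking $\sigma=a$ and $\tau=\one$ would then give $R_2^*a=a$, whereas $a$ appears in $R_2(a^2)$. By Lemma~\ref{l:commute}, the formula for $R_2$ also defines a preparation map on the unrestricted space of trees used in \cite{BB21a}, and the same argument applies there.
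\end{remark}

\appendix

\section{Construction of the test model}

We prove Proposition~\ref{p:test}. The idea is to build smooth models that separate trees and to place smaller and smaller copies of them near one point. A smooth background then prescribes the recentring at that point. For $z\in\R^{d+1}$, we denote by $t_z\in\CG_+$ the translation given by $t_z(X_i)=-z_i$ and $t_z(\CJ_k\rho)=0$. All balls are taken for $\|\cdot\|_\s$.

\subsection{Smooth models}

By \emph{smooth data} we mean compactly supported smooth functions $K_\ft(x,y)$, $\xi_\fl(x)$ and $c_\sigma(x)$, $\sigma\in B_-$. They define an algebra morphism $\PPi^\circ:\CA\to C^\infty$ and a linear map $\PPi:\CT\to C^\infty$ by
\[
\PPi^\circ X_i=x_i,\quad\PPi^\circ\Xi_\fl=\xi_\fl,\quad\PPi^\circ\CI_k\rho=D^kK\PPi\rho,\quad
\PPi\tau=\PPi^\circ\tau+\sum_{\sigma\in B_-}c_\sigma\,\PPi^\circ(\tau/\sigma).
\]
This is the construction of \cite{Bru18}, with space-dependent constants as in \cite{BB21b}. We say that the data are supported in a set $U$ if the $\xi_\fl$ and $c_\sigma$ are supported in $U$ and the kernels in $U\times U$.

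\begin{lemma}\label{l:smooth}
The map $\PPi$ satisfies \eqref{e:alg}, and \eqref{e:fx} defines characters satisfying \eqref{e:bounds}. If the kernels vanish for $x$ near a point $z$, then $f_z=t_z$.
\end{lemma}

\begin{proof}
The identities \eqref{e:alg} follow as in Lemma~\ref{l:L}. Let $\chi_x$ be the character $a\mapsto(\PPi^\circ a)(x)$. Comparing \eqref{e:fx} with \eqref{e:recentre} gives $f_x=f(\chi_x)$, which is smooth in $x$. The last claim is clear from \eqref{e:fx}.

Let $\Pi^\circ_x=\PPi^\circ\Gamma_{f_x}$. The function $D^\ell\Pi^\circ_x\CI_k\rho=\Pi^\circ_x\CI_{k+\ell}\rho$ vanishes at $x$ when $|\ell|<|\CI_k\rho|$. Taylor's theorem and multiplicativity then give
\[
|(\Pi^\circ_x\pi)(y)|\lesssim\|x-y\|_\s^{\max(|\pi|,0)}
\]
for every monomial $\pi$. By Lemma~\ref{l:commute}, $\Pi_x\tau=\Pi^\circ_x\tau+\sum_\sigma c_\sigma\Pi^\circ_x(\tau/\sigma)$. Since $|\tau/\sigma|\ge|\tau|$, the first bound in \eqref{e:bounds} follows.

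Finally $\gamma_{xy}=f(\chi_y\Gamma_{f_x})$, so \eqref{e:recentre} gives $\gamma_{xy}(\tJ_k\rho)=-(\Pi^\circ_x\CI_k\Gamma_{\gamma_{xy}}\rho)(y)$. The second bound follows by induction on $\#\rho$.
\end{proof}

\begin{lemma}\label{l:sep}
Let $W\subset B$ be finite and let $U$ be an open ball. There are smooth data supported in $U$, with $c=0$, such that the functions $\PPi\tau$, $\tau\in W$, are linearly independent on $U$.
\end{lemma}

\begin{proof}
We may assume that $W$ contains the branches of its elements. Let $W_n\subset W$ consist of the trees with at most $n$ nested symbols $\CI$, and let $W_{-1}$ be empty. Take $N$ such that $W_N=W$, and disjoint balls $U_0,\dots,U_N\subset U$. We construct the data on these balls in turn, so that the $\PPi\tau$, $\tau\in W_n$, are independent on $U_n$.

Suppose that this has been done up to $n-1$. Choose $v_\rho\in C_c^\infty(U_{n-1})$ with $\int v_\rho\,\PPi\rho'=\delta_{\rho\rho'}$ for $\rho,\rho'\in W_{n-1}$. Add to $K_\ft$ the kernel
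\[
\sum_{\rho\in W_{n-1}\cap B_\ft}u_{\ft,\rho}(x)\,v_\rho(y),\qquad u_{\ft,\rho}\in C_c^\infty(U_n).
\]
This does not change $\PPi$ on the previous balls, and $\PPi^\circ\CI^\ft_k\rho=D^ku_{\ft,\rho}$ on $U_n$ for $\rho\in W_{n-1}$.

On $U_n$, the $\PPi\tau$ with $\tau\in W_n$ are now distinct monomials in $x$, the $\xi_\fl(x)$ and the $D^ku_{\ft,\rho}(x)$. Regard these quantities as independent variables. Distinct monomials are linearly independent, so their evaluation matrix is invertible at suitable points, one for each tree of $W_n$. After a small perturbation, the $x$-coordinates of these points are distinct points of $U_n$. It remains to choose $\xi_\fl$ and $u_{\ft,\rho}$ on $U_n$ with the prescribed jets at these points.
\end{proof}

Let $\CB$ be the closed ball of radius $\frac12$ around $0$.

\begin{lemma}\label{l:block}
Let $W\subset B$ be finite and $j\in\N$. There are smooth data supported in $\CB\setminus\{0\}$ such that:
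\begin{enumerate}
\item the functions $\PPi\tau$, $\tau\in W$, are linearly independent on $\CB$;
\item $\int x^mK_\ft(x,y)\,dx=0$ for $|m|\le j$;
\item the bounds \eqref{e:bounds} hold uniformly over all $x,y\in\R^{d+1}$ and all $\mu>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take disjoint open balls $U,U'\subset\CB\setminus\{0\}$, the data of Lemma~\ref{l:sep} on $U$, and a large integer $N\ge j$. Add to each kernel a function supported in $U'\times U$, so that its moments in $x$ vanish up to degree $N$. Then choose $c_\sigma\in C_c^\infty(U')$, by induction on $\prec$, so that the moments of $\PPi\sigma$ vanish up to degree $N$. This is possible because $\PPi\sigma-c_\sigma$ is compactly supported and depends only on the $c_{\sigma'}$ with $\sigma'\prec\sigma$. Neither step changes $\PPi$ on $U$, so the first two properties hold.

For a non-polynomial tree $\tau$, the function $\PPi\tau$ is supported in $\CB$. There are finitely many trees of negative degree, and each is a monomial in $X$ times a planted tree or an element of $B_-$. For $N$ large, their images under $\PPi$ thus annihilate the polynomials of Euclidean degree less than $r$. Taylor's theorem gives
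\[
|(\PPi\tau)(\varphi^\mu_y)|\lesssim\mu^{|\tau|}
\]
for all non-polynomial $\tau$, all $y$ and all $\mu\ge1$.

Let $y\notin\CB$ and let $\tau$ be non-polynomial. Then $f_y=t_y$, so $\Pi_y\tau=\sum_ky^k\,\PPi\tau_k$, where $\tau_k$ is a combination of non-polynomial trees of degree $|\tau|-|k|$. This function vanishes on $\varphi^\mu_y$ unless $\|y\|_\s\le\mu+\frac12$. The first bound in \eqref{e:bounds} at $y$ follows from the previous estimate when $\mu\ge1$, and from Lemma~\ref{l:smooth} when $\mu\le1$.

For $x\in\CB$ and $\mu\ge1$, we write $\Pi_x=\Pi_y\Gamma_{\gamma_{yx}}$ with $\|y\|_\s=1$, and we view $\varphi^\mu_x$ as a bounded multiple of a test function at $y$ and scale $3\mu$. For $x\in\CB$ and $\mu\le1$, we use Lemma~\ref{l:smooth} again.

Finally, $\gamma_{xy}$ is a translation if $x,y\notin\CB$. If one of the points is in $\CB$ and the other is far away, $\gamma_{xy}(\sigma)$ is a polynomial of degree at most $|\sigma|$ in the distant point, with bounded coefficients. The remaining case is covered by Lemma~\ref{l:smooth}.
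\end{proof}

We call such data a \emph{block}. Given $\varepsilon,\lambda>0$ and a centre $z$, let $S(x)=\lambda^{-\s}(x-z)$. The rescaled block $(K',\PPi')$ is defined by
\begin{equation}\label{e:rescale}
K'_\ft(x,y)=\varepsilon\lambda^{|\ft|-|\s|}K_\ft(Sx,Sy),\qquad\PPi'\Gamma_{t_z}\tau=\varepsilon^{\#\tau}\lambda^{|\tau|}(\PPi\tau)\circ S .
\end{equation}
It satisfies \eqref{e:alg}. Since $\Delta$ and $\Delta^+$ preserve the degree and the number of edges,
\[
\Pi'_x\tau=\varepsilon^{\#\tau}\lambda^{|\tau|}(\Pi_{Sx}\tau)\circ S,\qquad\gamma'_{xy}(\sigma)=\varepsilon^{\#\sigma}\lambda^{|\sigma|}\gamma_{Sx\,Sy}(\sigma).
\]
The best constants in the global bounds of Lemma~\ref{l:block} are thus multiplied by $\varepsilon^{\#\tau}$ and $\varepsilon^{\#\sigma}$. They do not depend on $\lambda$ or $z$.

\subsection{Proof of Proposition~\ref{p:test}}

Let $\beta<\alpha$ be the lowest degree of a left factor of $u$, and let $b(g)$ be the component of degree $\beta$ of $(\id\otimes g)u$. Choose $g$ with $b(g)\ne0$. Set $z=-g(X)$ and $h=t_z\circ g^{-1}$. Then $h(X_i)=0$ and $g=h^{-1}\circ t_z$.

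\medskip\noindent\emph{Step 1: the background.}
The vector $b(h^{-1}\circ t_z)$ depends on finitely many values $h(\CJ_k\rho)$. Let $W$ be the set of all trees of $B$ up to some degree, chosen so that $W$ contains these trees $\rho$. Take the data of Lemma~\ref{l:sep} for $W$, on a ball $U$ of radius $\frac18$ whose centre is at distance $\frac12$ from $z$. Let $v_\rho\in C_c^\infty(U)$, $\rho\in W$, be a family dual to the corresponding functions $\PPi\rho$.

Let $\eta$ be a cutoff supported within distance $\frac14$ of $z$ and equal to $1$ on the open ball $O$ of radius $\frac18$ around $z$. Add to $K_\ft$ the kernel
\[
\eta(x)\sum_{\rho\in W\cap B_\ft}v_\rho(y)\sum_\ell\frac{x^\ell}{\ell!}\,h(\CJ^\ft_\ell\rho).
\]
Let $(K^0,\PPi^0)$ be the resulting kernels and model. The addition does not change the model on $U$.

On $O$, the function $K^0\PPi^0\rho$ is a polynomial of degree less than $|\CI_0\rho|$, for every $\rho\in B_\ft$. For $\rho\in W$, it equals $\sum_\ell\frac{x^\ell}{\ell!}h(\CJ_\ell\rho)$. For $\rho\notin W$, the degree bound holds because $|\rho|$ exceeds the degrees of the trees in $W$. We may therefore modify the values $h(\CJ_\ell\rho)$ with $\rho\notin W$, which does not affect $b(h^{-1}\circ t_z)$, so that
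\begin{equation}\label{e:bg}
K^0\PPi^0\rho=\sum_\ell\frac{x^\ell}{\ell!}\,h(\CJ_\ell\rho)\quad\text{on }O,\text{ for all }\rho .
\end{equation}
Let $\PPi^\emptyset$ be the model with zero data. By \eqref{e:bg} and multiplicativity, $\PPi^0=\PPi^\emptyset\Gamma_h$ on $O$.

\medskip\noindent\emph{Step 2: the blocks.}
Choose distinct points $x_j\to z$ in $O\setminus\{z\}$, $j\ge1$, such that $b_j=b(h^{-1}\circ t_{x_j})\ne0$. Choose $\delta_j>0$ such that the closed balls of radius $4\delta_j$ around the $x_j$ are disjoint and contained in $O\setminus\{z\}$.

For each $j$, take a block from Lemma~\ref{l:block} for this value of $j$ and for the set of trees of degree $\beta$. Rescale it with centre $x_j$ and parameters $\varepsilon_j$ and $\lambda_j=2^{-n_j}\le\delta_j$, where $1\le n_1<n_2<\dots$. We obtain $(K^j,\PPi^j)$, with data supported in the closed ball $\CB_j$ of radius $\lambda_j/2$ around $x_j$.

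We first choose $\varepsilon_j$. Enumerate the non-polynomial trees of $B$ and the generators $\CJ_k\rho$ of $\CT_+$. We take $\varepsilon_j$ so small that the constants in the global bounds are at most $2^{-j}$ for the first $j$ elements of each list. We also require that $\varepsilon_j$ times the $C^j$ norm of the unscaled kernels be at most $1$.

We then choose $\lambda_j$. The element $a_j=\big(\id\otimes(h^{-1}\circ t_{x_j})\big)u$ is the sum of $b_j$ and terms of higher degree. The kernels $K^j$ vanish for $x$ near $x_j$, so $f^j_{x_j}=t_{x_j}$. By \eqref{e:rescale},
\[
(\Pi^j_{x_j}a_j)(\varphi^{\lambda_j}_{x_j})=\sum_{\nu\ge\beta}\lambda_j^\nu\,C_{j,\nu}(\varphi),
\]
where the sum is finite and the $C_{j,\nu}$ do not depend on $\lambda_j$. Since $b_j\ne0$, the first property of a block gives a test function $\varphi_j$ with $C_{j,\beta}(\varphi_j)\ne0$. As $\beta<\alpha$, we can take $\lambda_j$ so small that
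\begin{equation}\label{e:blow}
\big|(\Pi^j_{x_j}a_j)\big((\varphi_j)^{\lambda_j}_{x_j}\big)\big|\ge j\,\lambda_j^\alpha .
\end{equation}

\medskip\noindent\emph{Step 3: gluing the blocks.}
Let $\bar K=\sum_{j\ge1}K^j$. Define $\bar\PPi X^k=x^k$, and $\bar\PPi\tau=\sum_{j\ge1}\PPi^j\tau$ for non-polynomial $\tau$. Let $Z$ be the complement of $\bigcup_j\CB_j$. For $y\in Z$ we have $\PPi^j\Gamma_{t_y}=\Pi^j_y$ for all $j$. Taking $y=z$, the choice of $\varepsilon_j$ shows that the series converges to a distribution of order at most $r$.

The kernel $K^j$ is supported in $\CB_j\times\CB_j$, and $\bar\PPi=\PPi^j$ near $\CB_j$. Hence $\bar\PPi$ satisfies \eqref{e:alg} for $\bar K$. Its characters are $\bar f_x=f^j_x$ on $\CB_j$ and $\bar f_x=t_x$ on $Z$.

We check \eqref{e:bounds}. For $x\in\CB_j$, fix a point $x'\in Z$ with $\|x-x'\|_\s\le2\lambda_j$. If $x,y\in\CB_j\cup Z$, then $\bar\gamma_{xy}=\gamma^j_{xy}$, which satisfies the bound uniformly in $j$. If $x\in\CB_i$ and $y\in\CB_j$ with $i\ne j$, then $\|x-y\|_\s\ge3\max(\lambda_i,\lambda_j)$. The bound then follows from
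\[
\bar\gamma_{xy}=\bar\gamma_{xx'}\circ\bar\gamma_{x'y'}\circ\bar\gamma_{y'y}.
\]
In particular $\bar f_x=t_z\circ\bar\gamma_{zx}$ is locally bounded.

For $y\in Z$ and non-polynomial $\tau$, we have $\bar\Pi_y\tau=\sum_j\Pi^j_y\tau$. The constants are summable, so the first bound holds at $y$ for all $\mu>0$. Now let $x\in\CB_j$. If $\mu\le\lambda_j$, then $\bar\Pi_x=\Pi^j_x$ on the support of $\varphi^\mu_x$. If $\mu>\lambda_j$, we write $\bar\Pi_x=\bar\Pi_{x'}\Gamma_{\bar\gamma_{x'x}}$ and view $\varphi^\mu_x$ as a bounded multiple of a test function at $x'$ and scale $3\mu$. In both cases the bound is uniform in $j$.

\medskip\noindent\emph{Step 4: conclusion.}
Set
\[
K=K^0+\bar K,\qquad\PPi=\PPi^0+(\bar\PPi-\PPi^\emptyset)\Gamma_h .
\]
We decompose $K$ by taking $K_0=K^0$, $K_{n_j}=K^j$ and $K_n=0$ otherwise. The support conditions hold by construction. Fix $k$ and $\ell$. For $j$ large, the first bound in \eqref{e:kernel} holds with constant $1$ by the choice of $\varepsilon_j$, and the integral in the second vanishes by the second property of a block. So $K$ is a kernel assignment.

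Let $O'=\{z\}\cup\bigcup_j\CB_j$, a compact subset of $O$. We have $\PPi=\PPi^0$ outside $O'$ and $\PPi=\bar\PPi\Gamma_h$ on $O$. The kernel $K^0(x,y)$ vanishes for $y\notin U$, and $\bar K$ is supported in $O'\times O'$. Outside $O'$, the identities \eqref{e:alg} and the characters $f_x$ are therefore those of $\PPi^0$. On $O$, \eqref{e:bg} gives
\begin{equation}\label{e:twist}
D^kK\PPi\rho=D^k\bar K\bar\PPi\Gamma_h\rho+\sum_\ell\frac{x^\ell}{\ell!}\,h(\CJ_{k+\ell}\rho).
\end{equation}
The right-hand side is $\bar\PPi\Gamma_h\CI_k\rho$ when $\CI_k\rho\in B$. As $h(X_i)=0$, this proves \eqref{e:alg} on $O$.

At any point $x\in O$, at most two pieces $K_n$ contribute to \eqref{e:twist}, so this identity also holds pointwise. Let $\chi_x$ be the character of $\CA$ with values $x_i$ on $X_i$, $0$ on the noises and $\sum_n(D^kK_n\PPi\rho)(x)$ on $\CI_k\rho$. Define $\bar\chi_x$ in the same way from $(\bar K,\bar\PPi)$. Then \eqref{e:twist} says that $\chi_x=\bar\chi_x\Gamma_h$. By \eqref{e:recentre},
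\[
f_x=f(\chi_x)=h^{-1}\circ\bar f_x,\qquad x\in O .
\]
Consequently, for $x,y\in O$, we have $\gamma_{xy}=\bar\gamma_{xy}$, and $\Pi_x=\bar\Pi_x$ on $O$.

The open sets $O$ and $\R^{d+1}\setminus O'$ cover $\R^{d+1}$, so \eqref{e:bounds} holds at small scales by Step~3 and Lemma~\ref{l:smooth}. At scales bounded below, it holds because $f_x$ is locally bounded and each $\PPi\tau$ has order at most $r$. Thus $\PPi$ is an admissible model.

Finally $f_{x_j}=h^{-1}\circ t_{x_j}$, so $(\Pi_{x_j}\otimes f_{x_j})u=\Pi^j_{x_j}a_j$ on the ball of radius $\lambda_j$ around $x_j$. The proposition follows from \eqref{e:blow}.\qed

\end{document}
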